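\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vecv}{vec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Testing the Rank of a Matrix at the Exact Level on the Whole Null Hypothesis via a Corrected Constrained Bootstrap}
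\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The constrained bootstrap of Portier and Delyon tests whether a parameter lies in a given set, and it has the nominal asymptotic level at each fixed smooth point of that set. We remove the smoothness assumption and make the level uniform. We characterize the closed sets for which some test is uniformly exact under the null hypothesis and detects all alternatives at a distance large compared with $n^{-1/2}$. For these sets, a randomized correction of the constrained bootstrap has both properties, and it agrees with the original test at smooth points. The matrices of rank at most $m$ form such a set. In the Gaussian model with known covariance, we also obtain a rank test that is exactly similar, unbiased, and asymptotically equivalent to the minimum chi-squared test. A correction is needed: for some covariances, no rank test with bounded critical values is uniformly exact.
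\end{abstract}

\section{Introduction}

Consider an unknown matrix $M_0\in\R^{p\times H}$, $p\le H$, and estimators $\wh M$ and $\wh\Gamma$ such that
\[
n^{1/2}\vecv(\wh M-M_0)\overset{\mathrm d}{\longrightarrow}\N(0,\Gamma),\qquad \wh\Gamma\overset{\P}{\longrightarrow}\Gamma ,
\]
where $\Gamma$ is positive definite. Write $\lambda_1(M)\ge\dots\ge\lambda_p(M)$ for the singular values of $M$. Given $1\le m<p$ and a level $\alpha\in(0,1)$, we test
\begin{equation}\label{hyp}
H_0:\ \rank(M_0)\le m\qquad\text{against}\qquad H_1:\ \rank(M_0)>m .
\end{equation}
The usual statistics are those of Li \cite{li} and of Cragg and Donald \cite{cd},
\[
\wh\Lambda_1=n\sum_{j>m}\lambda_j(\wh M)^2,\qquad
\wh\Lambda_3=n\min_{\rank(M)\le m}\vecv(\wh M-M)^T\wh\Gamma^{-1}\vecv(\wh M-M),
\]
and the Wald-type statistic $\wh\Lambda_2$ of Bura and Yang \cite{by}. Portier and Delyon \cite{pd} treat all three as cases of least squares constrained estimation (LSCE). They calibrate them by resampling around the constrained estimator, a method they call the constrained bootstrap (CS bootstrap). Their main result \cite[Theorem 4]{pd} states that the resulting test has the nominal asymptotic level at a fixed null point around which the null set is smooth, and that it is consistent against fixed alternatives.

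For (\ref{hyp}), this requires the rank to be exactly $m$. It gives no information when $\lambda_m(M_0)$ is zero or of order $n^{-1/2}$. Chen and Fang \cite{cf} showed that classical tests can be invalid when the rank is smaller than $m$, and they built a bootstrap test whose level is asymptotically exact at each \emph{fixed} null matrix. The complete statement would allow the matrix $M_n$ to vary freely with $n$. It would ask that
\begin{enumerate}[A)]
\item the rejection probability tends to $\alpha$ whenever $\rank(M_n)\le m$;
\item the rejection probability tends to $1$ whenever $n^{1/2}\lambda_{m+1}(M_n)\to\infty$.
\end{enumerate}
The rate in B) is optimal, by contiguity in the Gaussian model. Each property is easy to obtain alone: a coin toss satisfies A), and a conservative test satisfies B).

We prove that a correction of the CS bootstrap satisfies both, for every $\Gamma$ (Theorem~\ref{thrank}). This follows from our main result (Theorem~\ref{main}), which gives a necessary and sufficient condition for A) and B) to be compatible when the null set is an arbitrary closed set. In the Gaussian model, A) can be achieved with equality at every sample size and with no asymptotic loss at the smooth points (Theorem~\ref{theff}). On the other hand, A) is out of reach for the uncorrected CS bootstrap (Proposition~\ref{nobound}). The paper covers in turn:
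\begin{itemize}
\item the corrected CS bootstrap for a closed null set (Section~\ref{s2});
\item its consequences for rank testing (Section~\ref{s3}).
\end{itemize}
The proofs are in the Appendix.

\section{The constrained bootstrap at singular points}\label{s2}

Throughout this section, $\M$ is a closed subset of $\R^k$ that is neither empty nor equal to $\R^k$. We test $\theta\in\M$, and we put $r(\theta)=\dist(\theta,\M)$. The Euclidean norm on $\R^k$ and $\C^k$ is denoted by $|\cdot|$. The vectors $Z,Z_0,Z_1,\dots$ are independent and standard Gaussian. Tests may be randomized. A test is \emph{similar} if its rejection probability equals $\alpha$ on $\M$, and \emph{unbiased} if moreover this probability is at least $\alpha$ elsewhere.

\subsection{LSCE along sequences of models}

Given an estimator $\wh\theta$ and positive definite weights $\wh A,\wh B$, let
\[
\wh\theta_c\in\argmin_{\theta\in\M}\ (\wh\theta-\theta)^T\wh A(\wh\theta-\theta),\qquad
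\wh\Lambda=n(\wh\theta-\wh\theta_c)^T\wh B(\wh\theta-\wh\theta_c),
\]
with a measurable choice of the minimizer. The CS bootstrap computes $\Lambda^*$ by the same formulas from $\theta_0^*=\wh\theta_c+n^{-1/2}W^*$ and positive definite weights $A^*,B^*$. It rejects when $\wh\Lambda>\wh q(\alpha)$, where $\wh q(\alpha)$ is the $(1-\alpha)$-quantile of $\Lambda^*$ given the sample. We let the law of the sample depend on $n$, under the following assumption.

\medskip\noindent\textbf{(A)} The parameters $\theta_n$ are bounded, and $n^{1/2}(\wh\theta-\theta_n)$ converges in law to $W\sim\N(0,\Gamma)$. The positive definite matrices $(\wh\Gamma,\wh A,\wh B)$ converge in probability to positive definite limits $(\Gamma,A,B)$. Given the sample, the law of $(W^*,A^*,B^*)$ converges weakly, in probability, to that of $(W,A,B)$.

\medskip
A sequence of tests is \emph{uniformly exact} if, under (A), its rejection probability tends to $\alpha$ whenever $\theta_n\in\M$. It is \emph{root-$n$ consistent} if this probability tends to $1$ whenever $n^{1/2}r(\theta_n)\to\infty$. Our arguments also apply along subsequences. They therefore give uniform convergence over every class of models in which each sequence has a subsequence satisfying (A).

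As in \cite{pd}, a point of $\M$ is \emph{nonsingular} if, near it, $\M$ is the zero set of a $C^1$ map into some $\R^q$, $q\ge1$, whose Jacobian has rank $q$. The other points of $\M$ form a closed set $\Sg$. The condition that will replace nonsingularity is the following.

\begin{definition}\label{sep}
The set $\M$ is \emph{separated} if there are a locally bounded function $K:\R^k\to[1,\infty)$ and entire functions $f_c$ on $\C^k$, $c\in\R^k\setminus\M$, such that
\begin{equation}\label{growth}
f_c(0)=1,\qquad f_c\ge0\ \text{ on }\R^k,\qquad |f_c(z)|\le K(c)e^{K(c)|z|^2},
\end{equation}
and
\begin{equation}\label{vanish}
f_{c_n}\Big(\frac{\theta_n-c_n}{r(c_n)}\Big)\longrightarrow0
\end{equation}
for all bounded sequences $c_n\notin\M$ and $\theta_n\in\M$ with $r(c_n)\to0$ and $|\theta_n-c_n|=O(r(c_n))$.
\end{definition}

Thus, at the scale of its distance to $\M$, each nearby point is told apart from $\M$ by an entire function of controlled growth. Proposition~\ref{geom} gives geometric criteria.

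\subsection{Earlier approaches}

At singular points, the limit of a likelihood ratio statistic depends on the tangent cone \cite{drton}. Four lines of work address this difficulty.

\begin{enumerate}[(i)]
\item \emph{Pointwise calibration.} The test of Chen and Fang \cite{cf} is the closest improvement of \cite{pd} for rank hypotheses. It is exact at fixed null points, and its size is controlled along certain classes of local perturbations.

\item \emph{Uniform upper bounds.} Andrews and Mikusheva \cite{am} and Bei and Navjeevan \cite{bn} give uniformly valid critical values for minimum distance statistics. These keep the level below $\alpha$ but need not attain it. It is also shown in \cite{bn} that similar tests have low power close to a point of degeneracy.

\item \emph{Incomplete $U$-statistics.} For polynomial constraints, Sturma, Drton and Leung \cite{sdl} and Leung and Sturma \cite{ls} obtain Gaussian approximations that survive singularities. Their estimate of the polynomial keeps a standard error of order $n^{-1/2}$. A minor of order $m+1$ is $O(|M|^{m+1})$ near the origin, so this approach does not aim at B).

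\item \emph{Similar tests.} The $D$-method of Wijsman \cite{wij} produces similar tests by applying a differential operator to a smooth function. Linnik \cite{linnik} and Palamodov \cite{pal} studied polynomial hypotheses with analytic tools. The mere existence of nontrivial similar or unbiased tests of such hypotheses belongs to this tradition. Explicit similar tests of $\theta_1\theta_2=0$ appear in \cite{mc,hvv}. McCormack \cite{mcc} characterizes the multinomial hypotheses that admit unbiased tests by means of separating polynomials, and he asks for criteria in Gaussian models.
\end{enumerate}

To our knowledge, none of these works obtains A) and B) together for the rank, or determines when they are compatible. Besides the $D$-method, we borrow three devices. They are the splitting of a Gaussian vector by added noise \cite{ry,ldwr}, unbiased estimation by imaginary noise \cite{stef}, and a smooth transition between two procedures according to the estimated distance to a singularity \cite{ac}.

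\subsection{The corrected constrained bootstrap}

The correction is first defined for one observation $Y\sim\N(\theta,\eps^2I)$. It turns $Y$ into coin tosses that are fair, or nearly so, under the null hypothesis, and biased towards heads far from it.

\medskip\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{The sign test at noise level $\eps$}
\begin{enumerate}
\item Round $Y+\eps Z_0$ to the nearest point $c$ of $\eps\mathbb Z^k$. Put $r=r(c)$, $K=K(c)$ and $N=\lfloor r^2/(16K\eps^2)\rfloor$. If $N=0$, reject with probability $\alpha$ and stop.
\item For $j=1,\dots,N$, put $Y_j=Y-\eps Z_0+\sqrt{2N}\,\eps(Z_j-\overline Z)$, where $\overline Z$ is the mean of $Z_1,\dots,Z_N$.
\item With $v=2N\eps^2/r^2$, define
\[
g_c(z)=f_c(z)e^{-Kz^Tz},\qquad \widetilde g_c(x)=\E\,g_c(x+i\sqrt v\,Z).
\]
Toss $N$ coins independently, the $j$th one showing heads with probability
\[
\tfrac12+\widetilde g_c\big((Y_j-c)/r\big)\big/\big(2^{k/2+1}K\big).
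\]
\item Apply the randomized binomial test of fairness, of exact level $\alpha$, that rejects for many heads.
\end{enumerate}}}
\medskip

Let $b_N(\pi)$ be the power of this binomial test at the success probability $\pi$, with $b_0=\alpha$.

\begin{lemma}\label{sign}
Let $r$ be any nonnegative $1$-Lipschitz function, and assume (\ref{growth}) whenever $r(c)>0$. Then the sign test is well defined. With $u=(\theta-c)/r(c)$, its rejection probability is
\begin{equation}\label{power}
\beta_\eps(\theta)=\E\,b_N\Big(\frac12+\frac{g_c(u)}{2^{k/2+1}K(c)}\Big).
\end{equation}
It satisfies
\begin{equation}\label{near}
0\le\beta_\eps(\theta)-\alpha\le\E\min\{1,Nf_c(u)\},
\end{equation}
where $Nf_c(u)=0$ if $N=0$. If $K\le\overline K$ on the ball of center $\theta$ and radius $r(\theta)$, then
\begin{equation}\label{far}
1-\beta_\eps(\theta)\le C\exp\big(-r(\theta)^2/(C\eps^2)\big),\qquad C=C(\alpha,k,\overline K).
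\end{equation}
\end{lemma}

We use the sign test only in a shrinking neighbourhood of $\Sg$. Call a sequence $\eta_n\to0$ \emph{admissible} if $n^{1/2}\eta_n\to\infty$ and the following holds. For bounded $\theta_n'\in\M$ with $\dist(\theta'_n,\Sg)\ge\eta_n/2$, every subsequential limit of the sets $n^{1/2}(\M-\theta_n')$ is a proper linear subspace. Limits of closed sets are taken in the Painlev\'e--Kuratowski sense, for which closed sets form a compact metrizable space.

\medskip\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{The corrected CS bootstrap}
\begin{enumerate}
\item Put $\wh w=\min\{1,(\dist(\wh\theta,\Sg)/\eta_n-1)_+\}$, with $\wh w=1$ if $\Sg$ is empty. With probability $\wh w$, return the decision of the CS bootstrap.
\item Otherwise, draw $U$ uniformly on $[0,1]$ and put $\sigma=2^{\lceil U+\log_4(2\tr\wh\Gamma)\rceil}$. Apply the sign test at noise level $n^{-1/2}\sigma$ to
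\[
Y=\wh\theta+n^{-1/2}(\sigma^2I-\wh\Gamma)^{1/2}Z .
\]
\end{enumerate}}}
\medskip

\begin{theorem}\label{main}
Let $\M$ be closed.
\begin{enumerate}[(a)]
\item Admissible sequences exist. If $\M$ is separated and $\eta_n$ is admissible, then the corrected CS bootstrap is uniformly exact and root-$n$ consistent. Under (A), the lower limit of its rejection probability is always at least $\alpha$. If $\theta_n$ stays away from $\Sg$, it returns the decision of the CS bootstrap with probability tending to $1$.
\item If $\M$ is not separated, no sequence of tests is both uniformly exact and root-$n$ consistent, even in the model $\wh\theta\sim\N(\theta_n,I/n)$.
\end{enumerate}
\end{theorem}

\subsection{Separated sets and algebraic hypotheses}

Let $\M_\C\subset\C^k$ be the set of common zeros of the polynomials that vanish on $\M$. For real $\theta$, put $\delta(\theta)=\dist(\theta,\M_\C)$, so that $\delta\le r$.

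\begin{proposition}\label{geom}
A closed set without singular points is separated, and so is a finite union of separated sets. A closed set is separated if $r\le C\delta$ on $\R^k$ for some constant $C$. For a closed cone, this last condition is also necessary.
\end{proposition}

When $\Sg$ is empty the correction is never used. Theorem~\ref{main} then shows that the original CS bootstrap is uniformly exact.

\begin{example}
The set $\{\theta_1\theta_2=0\}$ is separated. A separated cone must be algebraic. Hence a half-line is not separated, and neither is the cone of positive semidefinite matrices of rank at most $m$, for $m\ge1$. Being algebraic is not enough. For the cone $\{y^2z=x^3\}$ and small $t>0$, the point $(-t,0,1)$ has $r\ge t$ and $\delta\le t^{3/2}$.
\end{example}

The complex distance also governs exact testing in finite samples.

\begin{theorem}\label{thalg}
Let $\M$ be a real algebraic set, and let $D$ be the sum of the degrees of the irreducible components of $\M_\C$. Observe $Y\sim\N(\theta,I)$.
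\begin{enumerate}[(a)]
\item There is a similar test whose power $\beta$ satisfies $\beta>\alpha$ outside $\M$ and
\[
1-\beta(\theta)\le Ce^{-\delta(\theta)^2/C},\qquad C=C(\alpha,k,D).
\]
\item Every similar test satisfies $1-\beta(\theta)\ge(1-\alpha)^2e^{-\delta(\theta)^2}$.
\end{enumerate}
\end{theorem}

Linear changes of coordinates preserve $D$. The theorem therefore holds for any known positive definite covariance, with the same constant, if $\delta$ is measured in the Mahalanobis norm.

\section{Rank testing on the whole null hypothesis}\label{s3}

We now take $\M=\M_m=\{\rank\le m\}$ and identify a matrix with its vectorization. Here $r(M)^2=\sum_{j>m}\lambda_j(M)^2$ and $\Sg=\M_{m-1}$. The statistic $\wh\Lambda_1$ corresponds to $\wh A=\wh B=I$, and $\wh\Lambda_3$ to $\wh A=\wh B=\wh\Gamma^{-1}$.

\subsection{The corrected test}

The separating functions are explicit. Let $T(M)$ be the sum of the squares of the minors of order $m+1$ of $M$, and take
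\begin{equation}\label{frank}
f_c(z)=T\big(c+r(c)z\big)\big/T(c),\qquad K=4^p .
\end{equation}

\begin{theorem}\label{thrank}
The set $\M_m$ is separated by (\ref{frank}), and every $\eta_n\to0$ with $n^{1/2}\eta_n\to\infty$ is admissible. Under (A), with parameters $M_n$, the rejection probability $\beta_n$ of the corrected CS bootstrap satisfies $\liminf\beta_n\ge\alpha$ and
\begin{align*}
\beta_n\to\alpha\quad&\text{if and only if}\quad n^{1/2}\lambda_{m+1}(M_n)\to0,\\
\beta_n\to1\quad&\text{if}\quad n^{1/2}\lambda_{m+1}(M_n)\to\infty .
\end{align*}
If $\liminf\lambda_m(M_n)>0$, the corrected and original tests agree with probability tending to $1$.
\end{theorem}

\begin{remark}
Let $\wh Q$ be the orthogonal projector on the normal space of $\M_m$ at the constrained estimator. The statistic $\wh\Lambda_2$ is obtained with $\wh A=I$ and $\wh B=(\wh Q\wh\Gamma\wh Q)^++I-\wh Q$. This weight need not converge near $\Sg$. However, the proof uses its convergence only when $n^{1/2}\lambda_m\to\infty$ and $n^{1/2}\lambda_{m+1}$ is bounded. The singular value gap then gives $\wh Q$ and its bootstrap version a common deterministic limit along subsequences. Elsewhere the proof uses only that the eigenvalues of the weights stay away from $0$ and $\infty$. So the theorem also covers $\wh\Lambda_2$, provided that the bootstrap covariance converges to $\Gamma$.
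\end{remark}

\subsection{Exact level in finite samples}

In the Gaussian model, the sign test is exactly similar but wastes information at smooth points. The corrected CS bootstrap avoids this waste, but its level is only asymptotic. The next test has neither defect.

\begin{theorem}\label{theff}
Observe $Y\sim\N(M,\Gamma)$, with $\Gamma$ known and positive definite. Let $\kappa$ be the $(1-\alpha)$-quantile of $\chi^2_{(p-m)(H-m)}$. There is a test of (\ref{hyp}) whose rejection probability equals $\alpha$ on $\M_m$ and is at least $\alpha$ elsewhere, with the following property. The probability that it disagrees with the test that rejects when
\[
\min_{M'\in\M_m}(Y-M')^T\Gamma^{-1}(Y-M')>\kappa
\]
tends to $0$, uniformly in $M$, as $\lambda_m(M)\to\infty$.
\end{theorem}

Since $\lambda_m\ge\lambda_{m+1}$, the power tends to $1$ as $\lambda_{m+1}(M)\to\infty$. If $\wh M\sim\N(M_n,\Gamma/n)$, the test applies to $Y=n^{1/2}\wh M$. It then satisfies B), and A) with equality for every $n$.

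\subsection{The need for a correction through an example}

Let $M_1\in\R^{p\times H}$ have its first $m+1$ diagonal entries equal to $1$. Let $M_2$ have $1$ in position $(1,2)$ and $-1$ in position $(2,1)$. All other entries are zero. The real matrix $M_1$ has rank $m+1$, but the complex matrix $M_1+iM_2$ has rank $m$. This has a statistical consequence.

\begin{proposition}\label{nobound}
Let $\Gamma$ have an eigenvalue $s>2$ in the direction of $M_2$, and the eigenvalue $1$ on the orthogonal complement. In the model $\wh M\sim\N(n^{-1/2}\mu,\Gamma/n)$, consider a sequence of tests such that, for some constant $C$ and every fixed $\mu$,
\[
\P\big(\wh\Lambda_1>C\text{ and }H_0\text{ is accepted}\big)\longrightarrow0 .
\]
Then there is $\mu\in\M_m$ for which the rejection probability does not tend to $\alpha$.
\end{proposition}

The hypothesis holds for any test that compares one of the three statistics with a quantile of a variable bounded by a multiple of $|W^*|^2$. This includes the CS bootstrap, by (\ref{qbound}) below, and the analytic version of the bootstrap of \cite{cf}. It also holds for all fixed critical values.

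\section{Concluding remarks}

The results extend the consistency theorem of \cite{pd}, for Gaussian limits, in three ways.
\begin{enumerate}
\item The level is exact uniformly over the null hypothesis, singular points included, and the test is consistent at the optimal rate.
\item Smoothness is replaced by a condition that is necessary as well as sufficient.
\item For the rank in the Gaussian model, exact similarity and unbiasedness cost nothing asymptotically at smooth points.
\end{enumerate}

These results settle what can be achieved, and they are not yet a practical recommendation. The tests are randomized, the constants are crude, and Theorem~\ref{theff} is an existence result. Near $\Sg$, the sign test stays close to a coin toss until the signal exceeds a large constant, so a conservative test may be more powerful there. The objections of Perlman and Wu \cite{pw} to insisting on similarity apply. We have not obtained a rate of convergence for the level, and we do not address the question of second-order accuracy raised in \cite{pd}.

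\section*{Appendix}

We use a standard fact. If $Y\sim\N(\theta,\Sigma)$, the power $\beta$ of any test extends to an entire function of $\theta$. Taking the modulus of the Gaussian density gives, for real $x$ and $y$,
\begin{equation}\label{entire}
|\beta(x+iy)|\le e^{y^T\Sigma^{-1}y/2}\beta(x),\qquad
|1-\beta(x+iy)|\le e^{y^T\Sigma^{-1}y/2}\,(1-\beta(x)).
\end{equation}

\subsection*{Proof of Lemma \ref{sign}}

The vectors $Y\pm\eps Z_0$ are independent, with law $\N(\theta,2\eps^2I)$. Condition on $c$ and suppose $N\ge1$. A covariance computation shows that the $Y_j$ are independent with law $\N(\theta,2N\eps^2I)$. So the $(Y_j-c)/r$ are independent with law $\N(u,vI)$, and $v\le1/(8K)$.

By (\ref{growth}), $|g_c(x+iy)|\le Ke^{2K|y|^2}$. Therefore
\[
|\widetilde g_c|\le K(1-4Kv)^{-k/2}\le2^{k/2}K .
\]
Moreover $\widetilde g_c$ is real, because $g_c(\bar z)=\overline{g_c(z)}$. The probabilities in step 3 thus lie in $[0,1]$. The law of $Z_1+iZ$ is invariant under multiplication by $e^{it}$, so the mean value property gives
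\[
\E\,\widetilde g_c(u+\sqrt vZ_1)=\E\,g_c\big(u+\sqrt v(Z_1+iZ)\big)=g_c(u).
\]
Given $c$, the coins are therefore i.i.d., with the success probability that appears in (\ref{power}). This proves (\ref{power}).

For $N\ge1$, the function $b_N$ is strictly increasing and $b_N(1/2)=\alpha$. For $0\le\Delta\le1/2$, we have
\[
b_N(\tfrac12+\Delta)-\alpha\le N\Delta,\qquad 1-b_N(\tfrac12+\Delta)\le\alpha^{-1}e^{-N\Delta^2/2}.
\]
The first bound follows by coupling the coins. For the second, consider the test that rejects when the frequency of heads exceeds $(1+\Delta)/2$. By Hoeffding's inequality, both of its errors are at most $e^{-N\Delta^2/2}$. If this number is at most $\alpha$, the Neyman--Pearson lemma gives the bound. Otherwise the bound is trivial.

Since $0\le g_c\le f_c$ on $\R^k$, the first bound gives (\ref{near}). Next, Cauchy's estimates provide $\gamma=\gamma(k,\overline K)\in(0,1]$ such that $g_c(u)\ge1/2$ for real $|u|\le\gamma$, whenever $K(c)\le\overline K$. We may assume $r(\theta)>0$. On the event $|c-\theta|\le\gamma r(\theta)/2$, we have $r(c)\ge r(\theta)/2$ and $|u|\le\gamma$. Hence, on this event,
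\[
N\ge\frac{r(\theta)^2}{64\overline K\eps^2}-1,\qquad \frac{g_c(u)}{2^{k/2+1}K(c)}\ge\frac1{2^{k/2+2}\overline K}.
\]
The variable $|c-\theta|$ is stochastically smaller than $\eps(\sqrt2|Z|+\sqrt k)$, so the complementary event has probability at most $Ce^{-r(\theta)^2/(C\eps^2)}$. The second bound on $b_N$ now gives (\ref{far}). \qed

\subsection*{Proof of Theorem \ref{main}}

\emph{Admissible sequences.} The set $\mathcal K_l=\{\theta\in\M:|\theta|\le l,\ \dist(\theta,\Sg)\ge1/l\}$ is compact and consists of nonsingular points. By the implicit function theorem, $n^{1/2}(\M-\theta)$ converges to the tangent space at $\theta$, uniformly over $\mathcal K_l$. Choose $l_n\to\infty$, with $l_n=o(n^{1/2})$, so slowly that the convergence is uniform over $\mathcal K_{l_n}$. Then $\eta_n=2/l_n$ is admissible.

\medskip\noindent\emph{Reduction of (a).} Let $w_n$ be the weight $\wh w$ evaluated at $\theta_n$. Then $|\wh w-w_n|\le|\wh\theta-\theta_n|/\eta_n\to0$ in probability. The rejection probability is thus
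\begin{equation}\label{mix}
w_n\beta_n^{\rm CS}+(1-w_n)\beta_n^{\rm sign}+o(1),
\end{equation}
where $\beta_n^{\rm CS}$ and $\beta_n^{\rm sign}$ are the rejection probabilities of the two branches run separately. If $\theta_n$ stays away from $\Sg$, then $\P(\wh w=1)\to1$, which is the last claim of (a). For the other claims we may pass to subsequences, and assume that $w_n\to w$ and $n^{1/2}r(\theta_n)\to\rho\in[0,\infty]$. We show that each branch with positive limiting weight has lower limit at least $\alpha$, with limit $\alpha$ if $\rho=0$ and limit $1$ if $\rho=\infty$.

\medskip\noindent\emph{The sign branch.} Given the sample, $\sigma=2^j$ with a probability $\pi_j(\wh\Gamma)$ that is continuous in $\wh\Gamma$. This probability vanishes unless $2\tr\wh\Gamma\le4^j\le32\tr\wh\Gamma$. Put $W_n=n^{1/2}(\wh\theta-\theta_n)$. On the event $\sigma=2^j$, the vector $n^{1/2}(Y-\theta_n)$ has as conditional subdensity $\pi_j(\wh\Gamma)$ times the density of $\N(W_n,4^jI-\wh\Gamma)$.

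This is a bounded continuous function of $(W_n,\wh\Gamma)$ with values in $L^1(\R^k)$. By Skorokhod's representation and dominated convergence, its expectation converges in $L^1$ to $\pi_j(\Gamma)$ times the density of $\N(0,4^jI)$. Consequently
\begin{equation}\label{transfer}
\beta_n^{\rm sign}=\sum_j\pi_j(\Gamma)\,\beta_{2^jn^{-1/2}}(\theta_n)+o(1),
\end{equation}
where the sum is finite. Each power in the sum is at least $\alpha$ by (\ref{near}). It tends to $1$ when $\rho=\infty$, by (\ref{far}).

Let $\rho=0$ and $\eps_n=2^jn^{-1/2}$. The power of any test at noise level $\eps_n$ is $\eps_n^{-1}$-Lipschitz, so we may assume $\theta_n\in\M$. Realize $c_n$ by rounding $\theta_n+\sqrt2\eps_nZ$, with the same $Z$ for all $n$. Then
\[
r(c_n)\le|c_n-\theta_n|\le\eps_n(\sqrt2|Z|+\sqrt k).
\]
For fixed $Z$, the number $N$ is therefore bounded. Whenever $N\ge1$ we have $r(c_n)\ge4\eps_n$, so (\ref{vanish}) applies along these indices. Hence $Nf_{c_n}(u)\to0$. By (\ref{near}) and dominated convergence, the power tends to $\alpha$.

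\medskip\noindent\emph{The bootstrap branch.} Since $\wh\theta_c$ is a competitor in the bootstrap minimization,
\begin{equation}\label{qbound}
\Lambda^*\le\|B^*\|\,\|A^{*-1}\|\,\|A^*\|\,|W^*|^2 ,
\end{equation}
with operator norms. So $\wh q(\alpha)$ is below a fixed constant with probability tending to $1$. If $\rho=\infty$, then $\wh\Lambda\ge\|\wh B^{-1}\|^{-1}n\,r(\wh\theta)^2\to\infty$ in probability, and $\beta_n^{\rm CS}\to1$.

Suppose $\rho<\infty$ and $w>0$. Let $\theta_n'$ be a point of $\M$ nearest to $\theta_n$. For large $n$ we have $\dist(\theta_n',\Sg)\ge\eta_n/2$. Along a subsequence, the sets $E_n=n^{1/2}(\M-\theta_n')$ converge to a proper subspace $E$, and $n^{1/2}(\theta_n-\theta_n')\to\mu$ with $\dist(\mu,E)=\rho$. Let $\Pi$ be the $A$-orthogonal projector on $E$, and put $\Lambda_E(y)=(y-\Pi y)^TB(y-\Pi y)$.

If $y_n\to y$ and $A_n\to A$, any $A_n$-nearest points of $E_n$ to $y_n$ converge to $\Pi y$. Indeed they are bounded, and each of their limit points lies in $E$ and minimizes the $A$-distance to $y$. By Skorokhod's representation, we may assume that the convergences in (A) hold almost surely. Then
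\[
\wh\Lambda\to\Lambda_E(\mu+W),\qquad n^{1/2}(\wh\theta_c-\theta_n')\to\Pi(\mu+W)\in E .
\]
Apply the same fact to $n^{1/2}(\theta^*_0-\theta_n')$. Since $\Lambda_E$ is invariant under translations by $E$, the conditional law of $\Lambda^*$ converges to the law of $\Lambda_E(W)$. Its distribution function is continuous and strictly increasing on $[0,\infty)$, so $\wh q(\alpha)$ converges to its $(1-\alpha)$-quantile $q_\alpha$. Thus
\[
\beta_n^{\rm CS}\longrightarrow\P\big(\Lambda_E(\mu+W)>q_\alpha\big).
\]
After diagonalization, $\Lambda_E(\mu+W)=\sum_j\nu_j(\mu'_j+\xi_j)^2$, with $\nu_j>0$ and independent standard normal $\xi_j$. Here $\mu'=0$ if and only if $\rho=0$. For $t>0$, the probability $\P(|\mu'_j+\xi_j|\le t)$ is strictly decreasing in $|\mu'_j|$. The limit is therefore $\alpha$ if $\rho=0$, and strictly larger otherwise. This proves (a).

\medskip\noindent\emph{Proof of (b).} Let $\beta_n$ be the power functions of tests with both properties in the Gaussian model. By root-$n$ consistency, for each integer $l$ there are $R_l,n_l\ge1$ such that
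\[
\beta_n(c)\ge(1+\alpha)/2\qquad\text{if }|c|\le l,\ n\ge n_l\text{ and }n^{1/2}r(c)\ge R_l .
\]
For $c\notin\M$, put $l=\lfloor|c|\rfloor+1$ and $n(c)=\lceil R_l^2/r(c)^2\rceil$. If $r(c)^2>R_l^2/n_l$, take $f_c=1$. Otherwise $n(c)\ge n_l$ and $R_l^2\le n(c)r(c)^2\le2R_l^2$, and we take
\[
f_c(z)=\left(\frac{\beta_{n(c)}(c+r(c)z)-\alpha}{\beta_{n(c)}(c)-\alpha}\right)^2 .
\]
By (\ref{entire}), $|f_c(z)|\le16(1-\alpha)^{-2}e^{2R_l^2|z|^2}$. This gives (\ref{growth}) with a locally bounded $K$. For sequences as in Definition~\ref{sep}, we have $n(c_n)\to\infty$. The left side of (\ref{vanish}) is eventually at most $4(1-\alpha)^{-2}(\beta_{n(c_n)}(\theta_n)-\alpha)^2$, which tends to $0$ by uniform exactness. So $\M$ is separated. \qed

\subsection*{A polynomial separation lemma}

The next lemma is in the spirit of the global {\L}ojasiewicz inequality of \cite{jks}. Its proof is a standard use of Chow forms.

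\begin{lemma}\label{chow}
Assume $\M_\C\ne\C^k$, and let $D$ be as in Theorem \ref{thalg}. For every real $c$ with $\delta(c)>0$, there is a polynomial $f_c$ that vanishes on $(\M_\C-c)/\delta(c)$ and satisfies (\ref{growth}) with a constant $K=K(k,D)$.
\end{lemma}

\begin{proof}
Let $X$ be an irreducible component of $(\M_\C-c)/\delta(c)$, of dimension $e<k$ and degree $d$. It avoids the open unit ball. Identify affine functions on $\C^k$ with linear forms on $\C^{k+1}$. The Chow form of $X$ \cite[Chapter 3]{gkz} is a nonzero polynomial $F(u_0,\dots,u_e)$ in $e+1$ such forms. It is homogeneous of degree $d$ in each of them. It vanishes exactly when they have a common zero on the projective closure $\overline X$. Normalize it so that the maximum of $|F|$ over unit forms is $1$.

Fix all the arguments but one, and suppose that $F$ is not identically zero in the remaining argument $u$. The fixed forms then have finitely many common zeros on $\overline X$. So $F$ is a constant times $\prod_{j\le d}u(x_j)$, where the unit vectors $x_j=(x_j^0,x_j')$ represent points of $\overline X$. Since $X$ avoids the unit ball, $|x_j^0|\le|x_j'|$, and hence $|x_j'|\ge2^{-1/2}$.

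A random choice provides a unit form $\ell$ without constant term such that $|\ell(x_j')|\ge\gamma$ for all $j$, with $\gamma=\gamma(k,d)>0$. Replacing a unit form $u$ by $\ell$ thus multiplies $|F|$ by at least $\gamma^d$. Start from a maximizer and replace the arguments one at a time. This gives unit forms $\ell_0,\dots,\ell_e$ without constant terms such that $|F(\ell_0,\dots,\ell_e)|\ge\gamma^{d(e+1)}$. The polynomial
\[
P_X(z)=F\big(\ell_0-\ell_0(z),\dots,\ell_e-\ell_e(z)\big)\big/F(\ell_0,\dots,\ell_e)
\]
vanishes on $X$, equals $1$ at $0$, and is bounded by $((1+|z|)/\gamma)^{d(e+1)}$. Take for $f_c(z)$ the product of $P_X(z)\overline{P_X(\bar z)}$ over all the components.
\end{proof}

\subsection*{Proof of Proposition \ref{geom}}

Suppose that $\Sg$ is empty. Let $c'$ be a point of $\M$ nearest to $c$. The unit vector $\nu=(c'-c)/r(c)$ is normal to $\M$ at $c'$. Take $f_c(z)=(1-\nu^Tz)^2$. Its value at $(\theta-c)/r(c)$ is $(\nu^T(\theta-c')/r(c))^2$. For $\theta\in\M$, we have $\nu^T(\theta-c')=o(|\theta-c'|)$ uniformly on compact sets, which gives (\ref{vanish}).

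Consider the union of two separated sets, with distances $r_1,r_2$ and functions $f_c^1,f_c^2$. Then $r=\min(r_1,r_2)$, and we take
\[
f_c(z)=f_c^1\big(zr(c)/r_1(c)\big)\,f_c^2\big(zr(c)/r_2(c)\big).
\]
Along the indices for which $\theta_n$ lies in the first set, we have $r(c_n)\le r_1(c_n)\le|\theta_n-c_n|=O(r(c_n))$. So the first factor tends to $0$ while the second stays bounded. The other indices are handled in the same way.

If $r\le C\delta$, take the polynomials of Lemma~\ref{chow} at the argument $zr(c)/\delta(c)$. The left side of (\ref{vanish}) is then zero.

Finally, let $\M$ be a separated cone, and let $\overline K$ bound $K$ on the unit ball. Fix $c\notin\M$. By Montel's theorem, a subsequence of $f_{c/n}$ converges to an entire function $f$ with $f(0)=1$ and $|f(z)|\le\overline Ke^{\overline K|z|^2}$. Applying (\ref{vanish}) to $c/n$ and $\theta/n$ shows that $F(x)=f((x-c)/r(c))$ vanishes on $\M$. Since $\M$ is a cone, each homogeneous term of the Taylor series of $F$ at $0$ vanishes on $\M$, and hence on $\M_\C$. So $F$ vanishes on $\M_\C$. By Cauchy's estimates, $f$ has no zero in a ball of radius $\gamma(k,\overline K)>0$ around $0$. Therefore $\delta(c)\ge\gamma r(c)$. \qed

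\subsection*{Proof of Theorem \ref{thalg}}

(a) Let $f_c$ be given by Lemma~\ref{chow}. Let $T$ be a nonnegative real polynomial whose real zero set is $\M$. Choose $\tau_c>0$ such that $\tau_c|T(c+\delta(c)z)|\le e^{|z|^2}$ on $\C^k$, and replace $f_c$ by
\[
\big(f_c(z)+\tau_cT(c+\delta(c)z)\big)\big/\big(1+\tau_cT(c)\big).
\]
Then (\ref{growth}) holds with $K+1$. For real $\theta$, we have $f_c((\theta-c)/\delta(c))=0$ exactly when $\theta\in\M$. Use the sign test with $\eps=1$ and with $\delta$ in place of $r$. Similarity follows from (\ref{near}), and the exponential bound from (\ref{far}).

The function $\delta$ is unbounded. Indeed it tends to infinity along any real direction on which the leading form of $T$ is nonzero. So $N\ge1$ with positive probability, and (\ref{power}) gives $\beta>\alpha$ outside $\M$.

(b) We first show that $\beta=\alpha$ on $\M_\C$. Each irreducible component $X$ of $\M_\C$ contains a point of $\M$ at which $\M_\C$ is smooth, since otherwise $\M$ would lie in a smaller algebraic set. The ideal of $\M_\C$ has real generators. Near this point, $X$ is therefore the graph of a holomorphic map that is real at real arguments. The real points of this graph belong to $\M$, so $\beta-\alpha$ vanishes on an open subset of $X$. The smooth part of $X$ is connected and dense, so $\beta-\alpha$ vanishes on $X$.

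Let $\phi$ be the test function, and let $\theta+z\in\M_\C$ with $|z|=\delta(\theta)$. Then
\[
1-\alpha=\E\big[(1-\phi(\theta+Z))\,e^{z^TZ-z^Tz/2}\big],\qquad \E\big|e^{z^TZ-z^Tz/2}\big|^2=e^{|z|^2}.
\]
Conclude by the Cauchy--Schwarz inequality and $(1-\phi)^2\le1-\phi$. \qed

\subsection*{Proof of Theorem \ref{thrank}}

By the Cauchy--Binet formula, the sum of the squared moduli of the minors of order $m+1$ is the elementary symmetric function of order $m+1$ of the $\lambda_j^2$. For real $c$ and complex $E$, Weyl's inequality then gives
\[
T(c)\ge\prod_{j\le m+1}\lambda_j(c)^2,\qquad |T(c+E)|\le\binom p{m+1}\prod_{j\le m+1}(\lambda_j(c)+|E|)^2 .
\]
Thus, for $c\notin\M_m$,
\begin{equation}\label{ratio}
|T(c+E)|/T(c)\le2^p\big(1+|E|/\lambda_{m+1}(c)\big)^{2m+2}.
\end{equation}
Since $r\le\sqrt p\,\lambda_{m+1}$, we get $|f_c(z)|\le2^p(1+\sqrt p|z|)^{2p}\le4^pe^{p^2|z|^2}$. This proves (\ref{growth}). Condition (\ref{vanish}) holds because $T$ vanishes on $\M_m$.

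Next, write a matrix $c$ in its singular bases as $\diag(D_1,D_0)$, where the $m\times m$ block $D_1$ carries the largest singular values and is invertible. Split a perturbation $E$ into blocks accordingly. The minors of order $m+1$ of $c+E$ that contain the leading block, divided by $\det D_1$, are the entries of
\begin{equation}\label{schur}
\det(I+D_1^{-1}E_{11})\,\big(D_0+E_{22}-E_{21}(D_1+E_{11})^{-1}E_{12}\big).
\end{equation}
When $D_1+E_{11}$ is invertible, they all vanish if and only if $c+E\in\M_m$. Suppose that $\lambda_m(c)\to\infty$ and that $D_0$ is bounded. Uniformly for bounded $E$, the matrix (\ref{schur}) is then $D_0+E_{22}+o(1)$, and $\M_m-c$ is a graph $E_{22}=-D_0+o(1)$. Taking $c=n^{1/2}\theta_n'$ and $D_0=0$ proves that $\eta_n$ is admissible.

In view of the proof of Theorem~\ref{main}, it remains to show that $\liminf\beta_n>\alpha$ when $0<\rho<\infty$. This was proved there for the bootstrap branch. For the sign branch, use (\ref{transfer}) and rescale to $\eps=1$. The parameter $x$ then has $\lambda_{m+1}(x)$ bounded away from $0$ and $\infty$.

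Add a large constant to all the singular values of $x$ and round the result. This gives a lattice point $c$ at bounded distance from $x$, for which $N$ is bounded and at least $1$. The probability of drawing this $c$ is bounded below. By (\ref{ratio}) applied at $x$, the ratio $f_c(u)=T(x)/T(c)$ is bounded below. Since $u$ is bounded, so is $g_c(u)$ bounded below. Formula (\ref{power}) concludes the proof. \qed

\subsection*{Proof of Theorem \ref{theff}}

Change coordinates so that $Y\sim\N(x,I)$. Let $V$ be the image of $\M_m$, and let $r$ now denote the distance to $V$. Let $\lambda(x)$ be the $m$th singular value of the matrix corresponding to $x$. Both $r$ and $\lambda$ are Lipschitz and positively homogeneous. Put $q=(p-m)(H-m)$. The test to be approximated rejects when $r(Y)^2>\kappa$.

Let $\phi_0$ be the test of Theorem~\ref{thalg} for $V$. By the Eckart--Young theorem over $\C$, the distances $r$ and $\delta$ are comparable. So the power of $\phi_0$ tends to $1$ as $r(x)\to\infty$.

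Multiply the $q$ entries of (\ref{schur}) and of $D_0+E_{22}$ by a suitable $q\times q$ matrix of bounded norm. We obtain a polynomial map $P_c:\R^k\to\R^q$ of degree at most $m+1$ that vanishes on $V$, and an affine map $L_c$ whose components have orthonormal gradients. As $\lambda(c)\to\infty$ with $r(c)$ bounded,
\begin{equation}\label{flat}
P_c(y)-L_c(y)\to0\quad\text{and}\quad r(y)-|L_c(y)|\to0,\qquad\text{uniformly for bounded }y-c .
\end{equation}

\medskip\noindent\emph{Step 1: local tests.} Fix an integer $j_0>\max(1,1/\kappa)$, and let $j\ge j_0$. Choose a smooth radial function $\chi:\R^q\to[0,1]$, nondecreasing in the radius, with standard Gaussian mean $\alpha$. We require $\chi(u)=0$ for $|u|^2\le\kappa-1/j$ and $\chi(u)=1$ for $|u|^2\ge\kappa+1/j$. Let $\varphi$ be the standard Gaussian density on $\R^q$. Define a radial function $\psi$, vanishing at infinity, by
\[
\psi'(t)=t^{1-q}\int_0^t(\chi(s)-\alpha)\varphi(s)s^{q-1}\,ds=-t^{1-q}\int_t^\infty(\chi(s)-\alpha)\varphi(s)s^{q-1}\,ds .
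\]
It is smooth, and its Laplacian is $(\chi-\alpha)\varphi$. The monotonicity of $\chi$ gives $\psi'\le0$, so $\psi\ge0$. Both $\psi$ and $\psi'$ are $O(\varphi)$. Hence $h=\psi/\varphi$ is nonnegative, the functions $h$ and $(u_l-\partial_l)h=-\partial_l\psi/\varphi$ are bounded, and
\begin{equation}\label{poisson}
\sum_{l\le q}(u_l-\partial_l)^2h=\chi-\alpha .
\end{equation}

The operators $y_l-\partial_l$ on $\R^k$ commute. For a polynomial $R$ and a smooth function $F$ with compact support, repeated Gaussian integration by parts gives the identity behind the $D$-method:
\begin{equation}\label{stein}
\E\big[(R(y-\nabla)F)(Y)\big]=R(x)\,\E F(Y).
\end{equation}
Let $\zeta:\R^k\to[0,1]$ be smooth, with compact support, and equal to $1$ on the unit ball. Put $F(y)=\zeta((y-c)/s)\,h(L_c(y))$. By (\ref{poisson}) and Leibniz's rule, the operator associated with the polynomial $|L_c|^2$ satisfies
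\[
|L_c|^2(y-\nabla)F=\zeta\big((y-c)/s\big)\big(\chi(L_c(y))-\alpha\big)+O(1/s),
\]
uniformly in $c$ and $y$. Fix a large $s\ge2^j$, and restrict to $r(c)\le2^j$. Then $F(c+\cdot)$ is supported in a fixed ball, and its derivatives of each order are uniformly bounded. By (\ref{flat}), the coefficients of $(|P_c|^2-|L_c|^2)(c+\cdot)$ tend to $0$ as $\lambda(c)\to\infty$. Replacing $|L_c|^2$ by $|P_c|^2$ thus changes the left side by $o(1)$, uniformly in $y$. Define
\[
\phi_{j,c}=\alpha+(1-1/j)\,|P_c|^2(y-\nabla)F .
\]
We can therefore choose $s$, and then $R_j\ge j2^j$, such that for $\lambda(c)\ge R_j$ and $r(c)\le2^j$,
\[
\Big|\phi_{j,c}-\alpha-(1-1/j)\,\zeta\big((\cdot-c)/s\big)\,(\chi\circ L_c-\alpha)\Big|\le\frac{\min(\alpha,1-\alpha)}j\quad\text{on }\R^k,
\]
and $\big|r^2-|L_c|^2\big|\le1/j$ on the ball $|y-c|\le2^j$.

The first inequality shows that $0\le\phi_{j,c}\le1$. By (\ref{stein}) and $F\ge0$, the test $\phi_{j,c}$ is similar and unbiased for $V$. The two inequalities together give
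\begin{equation}\label{approx}
\big|\phi_{j,c}(y)-\mathbf 1\{r(y)^2>\kappa\}\big|\le2/j\qquad\text{if }|y-c|\le2^j\text{ and }|r(y)^2-\kappa|>2/j .
\end{equation}

\medskip\noindent\emph{Step 2: choosing a local test.} Add an independent standard Brownian bridge to $t\mapsto tY$. This gives a process $\mathbb B(t)=tx+\mathbb B_0(t)$ on $[0,1]$, where $\mathbb B_0$ is a standard Brownian motion and $\mathbb B(1)=Y$. Put $t_j=2^{-j}$ and $a_j=(1-t_j)^{1/2}$. Let $c_j$ be the point of $\mathbb Z^k$ nearest to $a_j\mathbb B(t_j)/t_j$, and let
\[
X_j=\big(\mathbb B(1)-\mathbb B(t_j)\big)/a_j\sim\N(a_jx,I).
\]
Call $j\ge j_0$ \emph{eligible} if $\lambda(c_j)\ge R_j$ and $r(c_j)\le2^j$. Almost surely, $|c_j-a_jx|=O(j2^{j/2})$, with a bound that depends only on $\mathbb B_0$. Since $R_j\ge j2^j$, only finitely many indices are eligible. If $J$ is the largest one, apply $\phi_{J,c_J}$ to $X_J$. If there is none, apply $\phi_0$ to $X_{j_0}$.

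The event $\{J=j\}$ and the point $c_j$ depend only on the path up to time $t_j$, and this path is independent of $X_j$. Likewise, the event that no index is eligible is independent of $X_{j_0}$. Finally, $a_jx\in V$ if and only if $x\in V$. Conditioning on the choice of the local test shows that the resulting test is similar and unbiased.

\medskip\noindent\emph{Step 3: equivalence.} Let $\lambda(x_n)\to\infty$, and use the same $\mathbb B_0$ for all $n$. We may assume that $r(x_n)$ converges in $[0,\infty]$. By (\ref{flat}), $r(Y)^2$ then converges in law to a possibly noncentral chi-squared variable, or to infinity. So $r(Y)^2$ falls in a short interval around $\kappa$ only with small limiting probability.

Almost surely and uniformly in $n$, we have $X_j/a_j-Y\to0$ as $j\to\infty$, and $|X_j-c_j|\le2^j$ for all large $j$. Also $r(X_j)=a_jr(X_j/a_j)$. It follows from (\ref{approx}) that
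\[
\lim_{l\to\infty}\ \limsup_{n\to\infty}\ \P(J\ge l\text{ and the two tests disagree})=0 .
\]
If $r(x_n)$ is bounded, the probability that a fixed index $j$ is eligible has a lower limit in $n$ that tends to $1$ as $j\to\infty$. Hence $J\to\infty$ in probability, and we are done.

If $r(x_n)\to\infty$, each fixed index is ineligible with probability tending to $1$. So it remains to consider the event that no index is eligible. On this event we apply $\phi_0$ to $X_{j_0}$. Both this test and the test $r(Y)^2>\kappa$ reject with probability tending to $1$. \qed

\subsection*{Proof of Proposition \ref{nobound}}

Let $\beta_n(\mu)$ be the rejection probability, viewed as the power of a test based on $n^{1/2}\wh M\sim\N(\mu,\Gamma)$. Suppose that it tends to $\alpha$ at every $\mu\in\M_m$. By (\ref{entire}) and Montel's theorem, a subsequence converges to an entire function $\beta$ that also satisfies (\ref{entire}), with $\Sigma=\Gamma$.

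The entire function $(U,V)\mapsto\beta(UV^T)-\alpha$, with $U$ of size $p\times m$ and $V$ of size $H\times m$, vanishes at real arguments. It therefore vanishes everywhere, and $\beta(tM_1+itM_2)=\alpha$ for $t>0$. Since $\vecv(M_2)^T\Gamma^{-1}\vecv(M_2)=2/s$, we obtain
\[
1-\beta(tM_1)\ge(1-\alpha)e^{-t^2/s}.
\]

Write $W\sim\N(0,\Gamma)$ as $\xi M_2+W'$, where $W'$ is standard Gaussian on the orthogonal complement of $M_2$. For every real $\xi$, we have $\lambda_{m+1}(tM_1+\xi M_2)\ge t$. So the distance from $tM_1+W$ to $\M_m$ is at least $t-|W'|$. The hypothesis on the tests then gives
\[
1-\beta(tM_1)\le\P\big(|W'|\ge t-\sqrt C\big)=e^{-t^2/2+O(t)} .
\]
As $s>2$, the two bounds are incompatible for large $t$. \qed

\end{document}
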